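# Joint Law of the Local DFA Exponents of a Currency Basket and of its Components in the Presence of Fat Tails

Claude

*Autonomous unpublished manuscript*

## Abstract

The Euro ($EUR$) can be rebuilt before 1999 as a weighted sum of its constituent currencies. Ausloos and Ivanova ranked these currencies by how closely their local *Detrended Fluctuation Analysis* (DFA) exponents follow that of the sum. They also measured tail exponents as low as 2.9, whereas the existing sampling theory of DFA needs a fourth moment. We derive the joint limit law of the exponents, allowing any Hurst exponents in $(0,1)$, lead–lag relations, long-memory volatility and power-law tails of index $\kappa$. For $2<\kappa<4$ and a window of $n$ days, there is a transition at box sizes of order $n^{4/\kappa-1}$. Above it the law is Gaussian, and two rates with the same Hurst exponent and return correlation $\rho$ have exponents with correlation $\rho^2$. Below it the law is $\kappa/2$-stable, and the ranking of currencies can be reversed. For $1<\kappa<2$, DFA over a fixed ratio of scales is inconsistent. Sliding boxes remove both anomalies. In no regime does the limit depend on which currency moves first.

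## I. Historical Introduction

Ausloos and Ivanova [1,2] reconstructed the $EUR$ back to 1993 and applied DFA [3] to its rates against $CHF$, $DKK$, $GBP$, $JPY$ and $USD$. They computed a local exponent $\alpha$ in a window of 514 days, with boxes of 11 to 67 days, and plotted the exponent of each constituent against that of the $EUR$. The tightest clouds belonged to $DEM$ and $FRF$, which were identified as the leading currencies. No correlation was visible with $DKK$ as the base. These conclusions were read from diagrams whose sampling law was unknown.

Parts of that law have since been found. Løvsletten [4] computed the mean of the DFA function. Bardet and Kammoun [5] proved limit theorems for Gaussian signals with long memory, and Sikora et al. [6] studied the distribution of the DFA function for Gaussian signals. Prass and Pumi [7] obtained covariances and laws of large numbers for stationary signals with four moments. For other estimators, central limit theorems cover linear processes with four moments [9] and multivariate fractional Brownian motion [10]. For DFA with fat tails, the closest work we know is the Monte Carlo study of Barunik and Kristoufek [8]. They found a mean near $1/2$ and a spread that widens as the tails get heavier.

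Below we obtain the joint law of all the exponents without a fourth moment (Theorems 1 and 2), and deduce what the diagrams of Ref. [1] measure. Two ingredients are borrowed. The separation of squares from cross products is standard for sample covariances [11,12] and quadratic forms [13]. Sliding boxes are also known [7], and were recommended on filtering grounds by Kiyono and Tsujimoto [14]. To our knowledge, the transition in the box size, the joint limit laws, the inconsistency, and the effect of sliding boxes on the convergence rate are new.

## II. Exchange Rate Model

Let $y_i(t)$, $i=1,\dots,10$, be the constituent rates in a given base currency, each multiplied by its conversion factor. The reconstructed $EUR$ is $y_0=\sum_i\beta_iy_i$, with $\beta_i=1/11$, except for $2/11$ for $BEF$. The theorems hold for any number of rates and any weights. We assume

$$y_i(t)-y_i(t-1)=\text{const}+\sum_{k\ge0}\psi_i(k)\cdot\varepsilon_{t-k},\qquad \varepsilon_t=v_t\zeta_t .\tag{1}$$

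The shocks $\zeta_t$ are i.i.d. centered vectors of fixed dimension.

The volatility $v_t>0$ is stationary, ergodic and independent of the shocks, with $Ev_0^2=1$ and $Ev_0^4<\infty$. The covariance $\gamma(h)=\mathrm{Cov}(v_0^2,v_h^2)$ tends to zero, and $\sum_h|\gamma(h+1)-\gamma(h)|<\infty$. Any monotone decay, however slow, is thus allowed.

Put $\Psi_i(k)=\sum_{l=0}^k\psi_i(l)$, and $\Psi_i(k)=0$ for $k<0$. For $i=0,\dots,10$ we require, with $|d_i|<1/2$,

$$k^{-d_i}\Psi_i(k)\to u_i\ne0,\qquad|\psi_i(k+1)-\psi_i(k)|\le C(1+k)^{d_i-2}.\tag{2}$$

The Hurst exponent is $H_i=d_i+1/2$. Random walks and vector ARMA or fractional ARIMA returns with nonzero long-run response satisfy (2). The basket inherits (2) from its components unless their leading terms cancel. Throughout, $C$ is a constant that may change from line to line.

When the covariance matrix $\Sigma$ of $\zeta$ exists, we assume $u_i^T\Sigma u_i>0$ and rescale each rate so that $u_i^T\Sigma u_i=1$. This does not affect its exponent. Then $\rho_{ii'}=u_i^T\Sigma u_{i'}$ is the long-run correlation of two rates. For random walks it is the correlation of daily returns.

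## III. Distribution of the Fluctuations

The tail slopes in Ref. [1] run from 2.9 to 4.5. We say that $\zeta$ has *tail index* $\kappa$ if, for some $a_n\to\infty$, the measures $nP(\zeta/a_n\in\cdot)$ converge weakly away from the origin to a measure $\mu$ with $\mu\{|x|>r\}=r^{-\kappa}$. For an exact power tail, $a_n\propto n^{1/\kappa}$. Karamata's theorem [15] gives

$$\begin{aligned}nE\big[|\zeta/a_n|^q;\,|\zeta|\le\eta a_n\big]&\to\frac{\kappa\,\eta^{q-\kappa}}{q-\kappa}\qquad(q>\kappa),\\ nE\big[|\zeta/a_n|^q;\,|\zeta|>\eta a_n\big]&\to\frac{\kappa\,\eta^{q-\kappa}}{\kappa-q}\qquad(q<\kappa).\end{aligned}\tag{3}$$

Since $\mu$ is homogeneous, its image under $x\mapsto v_0x$, averaged over $v_0$, is $\mu_v=E[v_0^\kappa]\,\mu$.

We shall also use the von Bahr–Esseen inequality [16]: $E|\sum X_s|^p\le2\sum E|X_s|^p$ for independent centered variables and $1\le p\le2$. For $1<\kappa<2$ we assume $d_i<1-1/\kappa$, and this inequality then makes the series (1) converge.

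## IV. Intracorrelations within an Exchange Rate

### A. The DFA function

Take a window of $n$ days and cut $N=\lfloor n/\tau\rfloor$ adjacent boxes of $\tau$ days from its left end. Remove a least-squares line from $y_i$ in each box, and let $F_i^2(\tau)$ be the mean squared residual.

The box sizes are $\tau_j=m\ell_j$. Here $\ell_1<\dots<\ell_J$ are fixed positive integers, $J\ge2$, with least common multiple $L$. All limits are taken with $m\to\infty$ and $m/n\to0$. The fitted exponent is

$$\alpha_i=\tfrac12\sum_jc_j\ln F_i^2(\tau_j),\tag{4}$$

where the least-squares weights satisfy $\sum c_j=0$, $\sum c_j\ln\ell_j=1$ and $c_J>0$. For finite variance, $\bar\alpha_i$ denotes (4) with $EF_i^2$ in place of $F_i^2$.

In this subsection we drop the index $i$. Identify $\mathbb R^\tau$ with step functions in $L^2[0,1]$, and let $\Pi_\tau$ remove the fitted line. Define the linear maps

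$$\Phi_\tau(k)x=\tau^{-d}\,\Pi_\tau\big(\Psi(p-k)\cdot x\big)_{p=1,\dots,\tau}.$$

By (1), the residual in the box $\{t+1,\dots,t+\tau\}$ is $\tau^dR(t)$, with $R(t)=\sum_s\Phi_\tau(s-t)\varepsilon_s$.

The continuum analogue is $\varphi_d(z)=\Pi\,(\cdot-z)_+^d$, where $\Pi$ removes the affine part in $L^2[0,1]$ and $(p)_+^0=1_{p>0}$. It is continuous in $z$. Put $\omega(z)=(1+|z|)^{-3/2}$.

**Lemma 1.** *We have $\|\Phi_\tau(k)\|\le C\omega(k/\tau)$. If $\tau\to\infty$ and $k/\tau\to z$, then $\Phi_\tau(k)x\to(u\cdot x)\varphi_d(z)$.*

*Proof.* For $k>\tau$ the map vanishes. For $|k|\le\tau$ its squared norm is at most $C\tau^{-2d-1}\sum_{l=0}^{2\tau}(1+l)^{2d}\le C$. For $k<-\tau$, the second differences of $\Psi(p-k)$ are $O(|k|^{d-2})$. This function therefore lies within $C\tau^2|k|^{d-2}$ of a line, and $\|\Phi_\tau(k)\|\le C|k/\tau|^{d-2}$.

By (2), the step function before detrending converges uniformly to $(u\cdot x)(\cdot-z)_+^d$ outside a $\delta$-neighborhood of $z$. Inside it, the squared norm is eventually at most $C\delta^{2d+1}$. The two functions spanning the fitted lines also converge in $L^2$, which gives the limit. ∎

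Define $e_d=\int_{\mathbb R}\|\varphi_d\|^2$ and

$$K_d(z,z')=\frac1{e_d}\sum_{b\in\mathbb Z}\langle\varphi_d(z-b),\varphi_d(z'-b)\rangle,\qquad w_d(z)=K_d(z,z).\tag{5}$$

The function $w_d$ is continuous and 1-periodic, with mean 1. It is the weight given to a squared shock at position $z$ in a box. For example,

$$w_0(z)=15z(1-z)(1-3z+3z^2),\qquad0\le z\le1.\tag{6}$$

For $d\ne0$, $w_d$ is strictly positive, because $(\cdot-z)_+^d$ is not affine for $0\le z<1$. Thus $\ln w_d$ is integrable over a period for every $d$.

Now assume finite variance, and put $e(\tau)=\tau^{-1}\sum_k\mathrm{tr}[\Phi_\tau(k)^*\Phi_\tau(k)\Sigma]$. Then $EF^2(\tau)=\tau^{2H}e(\tau)$. Lemma 1 and dominated convergence give $e(\tau)\to e_d$, so $\bar\alpha\to H$. Set

$$A(s,t)=\frac1{e(\tau)}\sum_{b\in\mathbb Z}\Phi_\tau(s-b\tau)^*\Phi_\tau(t-b\tau).$$

This matrix is unchanged when $s$ and $t$ are both shifted by $\tau$, and $\mathrm{tr}[A(s,s)\Sigma]$ has mean 1 over a period. Lemma 1 and the bound $\sum_b\omega(z-b)\omega(z'-b)\le C\omega(z-z')$ give

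$$\|A(s,t)\|\le C\omega\Big(\frac{s-t}\tau\Big),\qquad\sup_{s,t}\Big\|A(s,t)-K_d\Big(\frac s\tau,\frac t\tau\Big)uu^T\Big\|\to0.\tag{7}$$

Sums over $s$ and $t$ run from 1 to $n$ unless otherwise indicated.

**Lemma 2.** *For finite variance and $\tau=\tau_j$,*

$$n\,\frac{F^2(\tau)}{EF^2(\tau)}=W+D+U+o_P(\sqrt{nm}),\tag{8}$$

*where*

$$W=\sum_sv_s^2,\qquad D=\sum_sv_s^2\big\{\zeta_s^TA(s,s)\zeta_s-\mathrm{tr}[A(s,s)\Sigma]\big\},\qquad U=\sum_{s\ne t}\varepsilon_s^TA(s,t)\varepsilon_t .$$

*Proof.* Replacing $n$ by $N\tau$ on the left costs $O_P(m)$ and leaves $e(\tau)^{-1}\sum_{b=0}^{N-1}\|R(b\tau)\|^2$.

Let $R'_b$ be $R(b\tau)$ with only the shocks of days $1,\dots,n$ retained. Then $e(\tau)^{-1}\sum_{b\in\mathbb Z}\|R'_b\|^2=\sum_{s,t}\varepsilon_s^TA(s,t)\varepsilon_t$. We have $R'_b=0$ for $b<0$, and Lemma 1 gives

$$E\|R(b\tau)-R_b'\|^2\le\frac{Cm}{(1+b)^2}\quad(0\le b<N),\qquad E\|R_b'\|^2\le\frac{Cm}{(1+b-N)^2}\quad(b\ge N).$$

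Since $E\|R(b\tau)\|^2\le Cm$, the Cauchy–Schwarz inequality shows that the two sums differ in $L^1$ by $O(m\ln N)=o(\sqrt{nm})$.

The quadratic form equals $W+D+U+\sum_s\chi(s)v_s^2$, where $\chi(s)=\mathrm{tr}[A(s,s)\Sigma]-1$. The sequence $\chi$ is bounded, with partial sums $O(m)$. The last term therefore has mean $O(m)$, and its variance is $\sum_s\chi(s)\sum_t\chi(t)\gamma(t-s)$.

In the inner sum, the days with $|t-s|\le\delta m$ contribute at most $C(\delta m+1)$. Summation by parts bounds the rest by

$$Cm\Big[\sup_{h\ge\delta m}|\gamma(h)|+\sum_{h\ge\delta m}|\gamma(h+1)-\gamma(h)|\Big]=o(m).$$

Since $\delta$ is arbitrary, the variance is $o(nm)$. ∎

The term $W$ is common to all box sizes and drops out of the slope. The next lemma ensures that $D$ does not.

**Lemma 3.** *For every $|d|<1/2$, neither $\sum_jc_jw_d(z/\ell_j)$ nor $\sum_jc_j\ln w_d(z/\ell_j)$ is almost everywhere constant.*

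*Proof.* We first show that $w_d$ is not constant. Let $|z|<1/2$ and $h=(-z)_+$. Then

$$\|\varphi_d(z)\|^2=\frac{(1-z)^{2d+1}-h^{2d+1}}{2d+1}-I_0^2-12I_1^2,$$

where the integrals of $(p-z)_+^d$ against $1$ and $p-\frac12$ are

$$I_0=\frac{(1-z)^{d+1}-h^{d+1}}{d+1},\qquad I_1=\frac{(1-z)^{d+1}+h^{d+1}}{2(d+1)}-\frac{(1-z)^{d+2}-h^{d+2}}{(d+1)(d+2)}.$$

Also $\|\varphi_d(z+1)\|^2=h^{2d+1}/(2d+1)+O(h^{2d+2})$. The remaining terms of (5) have a $C^2$ sum, since $\varphi_d(z-b)$ and its first two derivatives are $O(b^{d-2})$ for $b\ge1$. Adding up,

$$e_dw_d(z)=f(z)+\frac{4(1-d)}{(d+1)^2(d+2)}\,h^{d+1}+O(h^{d+2}+h^{2d+2}),$$

with $f$ of class $C^2$. If $w_d$ were constant, the side $z>0$ would give $f(z)-f(0)=O(z^2)$. The term in $h^{d+1}$ could then not be cancelled on the side $z<0$.

Now let $\nu\ge1$ be the lowest nonvanishing harmonic of $w_d$, or of $\ln w_d$. In the sum over $j$, the frequency $\nu/\ell_J$ occurs only in the term $j=J$, and $c_J\ne0$. ∎

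### B. Law of the local exponents

Put

$$G_i(z,z')=\tfrac12\sum_jc_jK_{d_i}(z/\ell_j,z'/\ell_j),\qquad g_i(z)=G_i(z,z),$$

$$V_{ii'}=\frac2L\int_0^Ldz\int_{\mathbb R}dz'\,G_i(z,z')\,G_{i'}(z,z').\tag{9}$$

Let $Z$ be a centered Gaussian vector with

$$\mathrm{Cov}(Z_i,Z_{i'})=\rho_{ii'}^2\,V_{ii'}.\tag{10}$$

For $2<\kappa<4$, let $S$ be the centered $\kappa/2$-stable vector, independent of $Z$, defined by

$$\ln Ee^{\mathrm i\theta\cdot S}=\frac1L\int_0^Ldz\int\big(e^{\mathrm iX}-1-\mathrm iX\big)\,\mu_v(dx),\qquad X=\sum_i\theta_i\,g_i(z)\,(u_i\cdot x)^2.\tag{11}$$

**Theorem 1.** *The vector $\alpha=(\alpha_0,\dots,\alpha_{10})$ has the following limits in distribution.*

*(a) If $E|\zeta|^q<\infty$ for some $2<q\le4$, and $m/n^{4/q-1}\to\infty$, then*

$$\sqrt{n/m}\,(\alpha-\bar\alpha)\Rightarrow Z.$$

*(b) Let the tail index be $2<\kappa<4$. Put $r_n=\sqrt{nm}+a_n^2$ and suppose that $\sqrt{nm}/r_n\to\lambda\in[0,1]$. Then*

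$$\frac n{r_n}\,(\alpha-\bar\alpha)\Rightarrow\lambda Z+(1-\lambda)S.\tag{12}$$

*(c) Let the tail index be $1<\kappa<2$, with $\mu\{u_i\cdot x\ne0\}>0$ for all $i$. Let $(z_\nu,x_\nu)$ be a Poisson process with intensity $L^{-1}dz\,\mu_v(dx)$, $0\le z<L$. Then, jointly in $i$,*

$$\alpha_i\Rightarrow H_i+\tfrac12\sum_jc_j\ln T_{ij},\qquad T_{ij}=\sum_\nu w_{d_i}(z_\nu/\ell_j)\,(u_i\cdot x_\nu)^2.\tag{13}$$

*Moreover, $V_{ii}>0$, and $S_i$ is nondegenerate whenever $\mu\{u_i\cdot x\ne0\}>0$. The limit (13) has mean $H_i$ and is not constant.*

The transition in (b) thus lies at

$$m_*=a_n^4/n,\tag{14}$$

whatever the Hurst exponents. For an exact power tail, $m_*\propto n^{4/\kappa-1}$.

*Proof.* We use two preliminary facts.

First, let $(\xi_s,\xi_s')$ be i.i.d. centered pairs, independent of $v$. For any matrices $B(s,t)$,

$$E\Big(\sum_{s\ne t}v_sv_t\,\xi_s^TB(s,t)\xi_t'\Big)^2\le2\,Ev_0^4\;E|\xi|^2\,E|\xi'|^2\sum_{s\ne t}\|B(s,t)\|^2,\tag{15}$$

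because terms belonging to different unordered pairs $\{s,t\}$ are orthogonal.

Second, let $f(v,z)$ be continuous, $L$-periodic in $z$, and bounded by $C(1+v^2)$. Then

$$\frac1n\sum_sf(v_s,s/m)\to\frac1L\int_0^LEf(v_0,z)\,dz\quad\text{in }L^1.\tag{16}$$

To see this, replace $z$ by a fine step function. Each step contains a number of days proportional to $m$, so the mean ergodic theorem applies to it.

*Step 1: linearization.* Let $A_{ij},D_{ij},U_{ij}$ be the quantities of Lemma 2 for rate $i$ and size $\tau_j$. By (7) and (15), $U_{ij}=O_P(\sqrt{nm})$.

In case (a), put $r_n=\sqrt{nm}$. The von Bahr–Esseen inequality with $p=q/2$, applied conditionally on $v$, gives $D_{ij}=O_P(n^{2/q})=o_P(r_n)$.

In case (b), fix $\eta>0$ and call a shock *large* if $|\zeta_s|>\eta a_n$. Split $D_{ij}$ into the contributions of large and small shocks, each centered. By (3), the first has $L^1$ norm $O(a_n^2)$. The second has variance at most $C\eta^{4-\kappa}a_n^4$ for large $n$.

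In both cases $D_{ij}+U_{ij}=O_P(r_n)$, $r_n=o(n)$ and $W/n\to1$ in probability. Expand the logarithm of (8) around $W$ and use $\sum c_j=0$. This gives

$$n(\alpha_i-\bar\alpha_i)=D_i+U_i+o_P(r_n),\tag{17}$$

where $D_i=\frac12\sum_jc_jD_{ij}$ and $U_i=\frac12\sum_jc_jU_{ij}$. These are built from $B_i=\frac12\sum_jc_jA_{ij}$. By (7), $B_i(s,t)$ is uniformly close to $G_i(s/m,t/m)u_iu_i^T$, and the sum of the squared differences is $o(nm)$.

*Step 2: the squares, in case (b).* Let $D_i^\eta$ be the contribution of the large shocks to $D_i$, and put

$$X_s=a_n^{-2}v_s^2\sum_i\theta_i\,\zeta_s^TB_i(s,s)\zeta_s .$$

Given $v$, the days are independent, and each shock is large with probability $O(1/n)$. The conditional characteristic function of $(D_i^\eta/a_n^2)_i$ is therefore

$$\exp\Big\{\sum_sE\big[e^{\mathrm iX_s}-1-\mathrm iX_s;\ \zeta_s\text{ large}\,\big|\,v\big]+O(1/n)\Big\}.$$

With $X$ as in (11), define

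$$f(v,z)=\int_{|x|>\eta}\big(e^{\mathrm iv^2X}-1-\mathrm iv^2X\big)\,\mu(dx).$$

On $|x|>\eta$, the measures $nP(\zeta/a_n\in\cdot)$ converge weakly, and so do their second moments by (3). Hence $n$ times the $s$-th summand differs from $f(v_s,s/m)$ by $o(1)$, uniformly in $s$ for bounded $v_s$. Both quantities are at most $Cv_s^2$ in modulus.

By (16), the exponent converges in probability to the constant $L^{-1}\int_0^LEf(v_0,z)\,dz$. As $\eta\to0$, this constant tends to (11).

*Step 3: the cross products.* In case (b), obtain $\zeta'_s$ from $\zeta_s$ by replacing each large shock with an independent draw from the law of $\zeta$ conditioned to be small. The sequence $\zeta'$ is i.i.d., and it is independent of the large shocks and their dates. In case (a), take $\zeta'=\zeta$.

Let $\xi_s$ be $\zeta_s'1_{|\zeta_s'|\le M}$ minus its mean. Then $\limsup_nE|\xi_s-\zeta_s|^2\to0$ as $M\to\infty$.

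Cut the window into complete stretches of $\Lambda Lm$ days, with $\Lambda$ an integer. Define

$$U_i^*=\sum G_i(s/m,t/m)\,v_sv_t\,(u_i\cdot\xi_s)(u_i\cdot\xi_t),$$

where the sum is over pairs $s\ne t$ in the same stretch. By (7), the squared coefficients of the omitted pairs add up to at most $Cnm/\Lambda+o(nm)$. Inequality (15) then gives

$$\lim_{M,\Lambda\to\infty}\ \limsup_n\ \frac{E(U_i-U_i^*)^2}{nm}=0.\tag{18}$$

Given $v$, the stretches are independent. The conditional covariance of $U_i^*$ and $U_{i'}^*$ is

$$2\big[u_i^T\mathrm{Cov}(\xi)\,u_{i'}\big]^2\sum(G_iG_{i'})(s/m,t/m)\,v_s^2v_t^2 .$$

Approximate $G_iG_{i'}$ by a function that is constant on small squares, and apply the $L^2$ ergodic theorem to $v^2$ on each side of a square. The sum over one stretch, divided by $m^2$, then tends in $L^1$ to $\iint_{[0,\Lambda L]^2}G_iG_{i'}$. By stationarity the error is the same for every stretch. So the conditional covariance divided by $nm$ converges in probability to a constant. This constant tends to (10) as $M,\Lambda\to\infty$.

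It remains to check Lyapunov's condition. Burkholder's inequality [17] implies $\|\sum\Delta_t\|_4^2\le C\sum\|\Delta_t\|_4^2$ for martingale differences. Apply it in $t$ and then in $s<t$. Since $\xi$ is bounded, the conditional fourth moment of a stretch is at most $C_Mm^4Y^2$, where $Y=(m^{-1}\sum v_s^2)^2$ and the sum is over that stretch.

There are $N'\to\infty$ stretches, with $N'$ of order $n/m$. Their variables $Y$ are identically distributed and converge in $L^1$, so they are uniformly integrable. The Lyapunov ratio is thus at most

$$C_{M,\Lambda}\,\frac{\max Y}{N'}\cdot\frac{\sum Y}{N'},$$

which tends to zero in probability. Hence the conditional characteristic function of $(U_i^*/\sqrt{nm})_i$ converges in probability to a deterministic Gaussian one.

Given $v$, the vectors $U^*$ and $D^\eta$ are independent. Their conditional characteristic functions have deterministic limits, so they converge jointly to independent limits. Let $M,\Lambda\to\infty$ and $\eta\to0$. The errors are controlled by (18) and Step 1, and the approximation theorem for weak convergence [18, Theorem 3.2] gives

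$$\big(U_i/\sqrt{nm},\ D_i/a_n^2\big)_i\Rightarrow(Z,S).\tag{19}$$

The convergence of the first component used only the finiteness of the variance. Together with (17), this proves (a) and (b).

*Step 4: infinite variance.* Define $A$ with $e_d$ in place of $e(\tau)$, so that (7) still holds. Put

$$\mathcal F=e_d^{-1}\sum_{b=0}^{N-1}\|R(b\tau)\|^2,\qquad\text{so that}\qquad F^2(\tau)=\frac{e_d\,\tau^{2H}}{N\tau}\,\mathcal F .$$

The quantity $\sqrt{\mathcal F}$ is a seminorm of the sequence $\varepsilon$.

Fix $M$ and write $\zeta=\zeta^\circ+\zeta^>-E\zeta^>$, where $\zeta^>=\zeta1_{|\zeta|>Ma_n}$. Then $\zeta^\circ$ is centered, and (3) gives $E|\zeta^\circ|^2=O(a_n^2/n)$ and $E|\zeta^>|=O(a_n/n)$. Outside an event of limiting probability at most $2M^{-\kappa}$, we have $\zeta_s^>=0$ for all $|s|\le n$. We work outside this event and treat the three pieces in turn.

By Lemma 1, the terms $\zeta_s^>$ with $s<-n$ have a seminorm of mean at most

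$$C\,\frac{a_n}n\sum_{s<-n}N^{1/2}(|s|/m)^{-3/2}=O(a_nm/n)=o(a_n).$$

The constant $E\zeta^>$ has seminorm $O_P(N^{1/2}ma_n/n)=o_P(a_n)$.

For $\zeta^\circ$, the edge estimate in Lemma 2 and inequality (15) apply with an extra factor $E|\zeta^\circ|^2$. Edge terms and cross products are therefore $O_P(\sqrt{nm}\,a_n^2/n)=o_P(a_n^2)$. The remaining sum of squares is $O_P(a_n^2)$. Replacing $\zeta^\circ$ by $\zeta$ in it changes its square root by $O_P(a_n/\sqrt n)$.

Since $M$ is arbitrary,

$$\mathcal F_{ij}=\sum_s\varepsilon_s^TA_{ij}(s,s)\varepsilon_s+o_P(a_n^2).$$

In this sum, the shocks with $|\zeta_s|\le\eta a_n$ contribute a mean of at most $C\eta^{2-\kappa}a_n^2$. For the others, repeat Step 2 with the bounded function $1-e^{-X}$ in place of $e^{\mathrm iX}-1-\mathrm iX$. Letting $\eta\to0$, the joint Laplace transform of the $\mathcal F_{ij}/a_n^2$ converges to

$$\exp\Big\{-\frac1L\int_0^Ldz\int\Big(1-e^{-\sum_{i,j}\theta_{ij}w_{d_i}(z/\ell_j)(u_i\cdot x)^2}\Big)\mu_v(dx)\Big\}.$$

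This is the Laplace transform of $(T_{ij})$. These variables are almost surely positive and finite, so (13) follows from (4).

*Step 5: nondegeneracy.* By Lemma 3, $g_i\not\equiv0$. Since $G_i$ is continuous, $V_{ii}>0$. The Lévy measure of $S_i$ is nonzero under the stated condition.

For fixed $i$, all the $T_{ij}$ have the same one-sided stable law, because $z/\ell_j$ is uniform modulo 1. The logarithm of such a variable is integrable, and $\sum c_j=0$. So (13) has mean $H_i$.

Finally, fix $z$ with all $w_{d_i}(z/\ell_j)>0$. With positive probability, exactly one Poisson point has $z_\nu$ near $z$ and $|u_i\cdot x_\nu|>M$, while the others contribute less than a constant independent of $M$. Letting $M\to\infty$ shows that the support of (13) contains $H_i+\frac12\sum_jc_j\ln w_{d_i}(z/\ell_j)$. By Lemma 3 this takes more than one value. ∎

Part (c) shows that a correct mean can coexist with an error that never vanishes. It concerns a fixed ratio of largest to smallest box. In the simulations of Ref. [8], this ratio grows with $n$.

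### C. Sliding boxes

Both anomalies arise because $w_d$ is not constant, so the weight of a large shock depends on where it falls in the grid of boxes. Let $\tilde\alpha_i$ be the exponent obtained by averaging over all $n-\tau+1$ box positions. Put

$$\tilde K_d(z-z')=\int_0^1K_d(z+\theta,z'+\theta)\,d\theta,$$

and define $\tilde G$, $\tilde V$ and $\tilde Z$ from it as before.

**Theorem 2.** *For $\tilde\alpha$, the limits in Theorem 1 hold with $\tilde Z$ in place of $Z$, with $S=0$, and with the constant $H_i$ in (13). Moreover $0<\tilde V_{ii}<V_{ii}$.*

*Suppose also that $\psi_i(k)$ is parallel to $u_i$ for all $i$ and $k$, as for random walks or for a basket of rates sharing one scalar filter. Then finite variance alone implies*

$$\sqrt{n/m}\,(\tilde\alpha-\bar\alpha)\Rightarrow\tilde Z$$

*for every sequence $m\to\infty$ with $m/n\to0$.*

*Proof.* Average the estimates of Lemma 2 and Step 4 over the $\tau$ offsets of the grid. This replaces $A$ by $\tilde A(s,t)=\tau^{-1}\sum_{p=0}^{\tau-1}A(s+p,t+p)$, which satisfies (7) with $\tilde K_d$. Steps 1–4 then apply unchanged. Since $\tilde K_d(0)=1$, the function $g_i$ vanishes and $T_{ij}$ does not depend on $j$.

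The kernel $\tilde G_i$ is the average of $G_i$ along the diagonal direction. Hence

$$V_{ii}-\tilde V_{ii}=\frac2L\int_0^L\!\!\int_{\mathbb R}(G_i-\tilde G_i)^2.$$

This is positive, because $G_i-\tilde G_i$ is continuous and equals $g_i\not\equiv0$ on the diagonal.

The Mellin transform $\int_0^\infty h^{p-1}\tilde K_d(h)\,dh$ is analytic and not identically zero for $0<\mathrm{Re}\,p<3/2$. If $\tilde G_i$ vanished, $\sum_jc_j\ell_j^{\,p}$ would vanish identically, which is false. So $\tilde V_{ii}>0$.

Under the parallelism assumption, $\tilde A_{ij}(s,s)$ is a multiple of $u_iu_i^T$ that does not depend on $s$. The trace normalization makes this multiple exactly 1. Then $W+D_{ij}=\sum_s(u_i\cdot\varepsilon_s)^2$ for every $j$, and this sum divided by $n$ tends to 1. Expanding the logarithm of (8) around it gives $n(\tilde\alpha_i-\bar\alpha_i)=U_i+o_P(\sqrt{nm})$. Step 3 with $\zeta'=\zeta$ completes the proof. ∎

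### D. Elementary statistical parameters

For $H=1/2$ the Gaussian variances can be evaluated in closed form. The kernel $K_0$ vanishes unless both arguments lie in the same unit cell. On $[0,1]^2$ it equals $15k$, where

$$k(z,z')=\min(z,z')-zz'-3z(1-z)z'(1-z').$$

Write $V=\frac14\sum_{j,j'}c_jc_{j'}\,\mathcal C(\ell_j,\ell_{j'})$. For an integer $q$, Eq. (9) gives

$$\mathcal C(\ell,q\ell)=\frac{450\,\ell}q\sum_{b=0}^{q-1}\iint_{[0,1]^2}k(z,z')\,k\Big(\frac{b+z}q,\frac{b+z'}q\Big)\,dz\,dz'.$$

The kernel $k$ integrates to zero in either variable. With $p=z-\frac12$, its integrals against $\min(z,z')$, $pp'$, $pp'^2$ and $p^2p'^2$ are $1/420$, $1/720$, $0$ and $1/25200$. Therefore

$$\mathcal C(\ell,q\ell)=\ell\Big(\frac{15}{14q}-\frac5{4q^2}+\frac4{7q^4}\Big).\tag{20}$$

For sliding boxes, $\tilde K_0(h)=1-\frac{15}2|h|+15h^2-10|h|^3+\frac32|h|^5$ on $|h|\le1$, which is the weight function of Ref. [4]. Integrating $4\ell\,\tilde K_0(h)\tilde K_0(h/q)$ over $[0,1]$ gives

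$$\tilde{\mathcal C}(\ell,q\ell)=\ell\Big(\frac{15}{14q}-\frac5{4q^2}+\frac{10}{21q^3}-\frac{25}{924q^5}\Big).\tag{21}$$

Take the sizes 11 and 66, which span the range used in Ref. [1]. Then $V\approx0.192$ and $\tilde V\approx0.125$. For $n=514$, the corresponding standard deviations of the local exponent are $0.064$ and $0.052$. These figures are only indicative, since they apply a large-$m$ formula at $m=11$ with two box sizes.

## V. Intercorrelations between Exchange Rates

As the window advances, the exponents form a stationary ergodic sequence. In a long record, the cloud of points $(\alpha_0,\alpha_i)$ therefore traces the law found above.

**Gaussian regime.** If $H_i=H_0$, then $V_{i0}=V_{ii}=V_{00}$, and (10) gives

$$\mathrm{Corr}(Z_i,Z_0)=\rho_{i0}^2.\tag{22}$$

This does not depend on $H$, the box ratios, the volatility process or the distribution of the shocks. For unequal Hurst exponents, the right side is multiplied by $V_{i0}/\sqrt{V_{ii}V_{00}}$.

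For Gaussian returns, the ranking by $|\rho|$ is also exact at finite size, including 514 days with boxes from 11 to 67. Let the two return vectors be jointly Gaussian, with constant means, a common nonsingular covariance $\Gamma$, and cross-covariance $\rho\Gamma$. After whitening, both exponents are the same even function of two $\rho$-correlated standard Gaussian vectors. This function is square integrable, being a combination of logarithms of nonzero nonnegative quadratic forms.

Mehler's formula [19] states that Hermite components of degree $k$ have correlation $\rho^k$, and that different degrees are uncorrelated. Only even degrees occur here, so

$$\mathrm{Corr}(\alpha_i,\alpha_0)=\sum_{k\ge1}p_k\rho^{2k},\qquad p_k\ge0,\qquad\sum_kp_k=1,$$

with weights independent of $\rho$. The correlation is strictly increasing in $|\rho|$ and at most $\rho^2$.

**Stable regime.** For $m\ll m_*$, the dependence is set by the tail measure $\mu$ and not by $\rho$. Let $H_i=H_0$. By (11), $S_i$ and $S_0$ are independent if $\mu\{(u_i\cdot x)(u_0\cdot x)\ne0\}=0$. They are proportional if $|u_i\cdot x|$ and $|u_0\cdot x|$ are proportional $\mu$-almost everywhere.

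This can reverse the ranking. Let $f$ and $f_1$ be independent centered i.i.d. sequences of unit variance, with $f$ Gaussian and $f_1$ of tail index $2<\kappa<4$. Give currency 1 the returns $f+f_1$, and all the others the returns $f$. The basket has returns $f+f_1/11$, so

$$\rho_{10}^2=\frac{36}{61}\approx0.59,\qquad\rho_{i0}^2=\frac{121}{122}\approx0.99\quad(i\ge2).$$

Here $\mu$ is carried by the $f_1$ axis. Hence $S_1$ and $S_0$ are proportional, and the rescaled cloud of currency 1 collapses onto a line.

For $i\ge2$ the returns are Gaussian, so $D_i=O_P(\sqrt n)$ and (17) holds with error $o_P(\sqrt{nm})$. By (19), the rescaled $\alpha_i$ and $\alpha_0$ become *independent*. The diagram thus singles out the currency least correlated with the basket. With sliding boxes, Theorem 2 restores the limiting correlations $36/61$ and $121/122$.

If the slopes 2.9 and 3.2 of Ref. [1] are read as tail indices, then $514^{4/\kappa-1}$ is about 11 and 5. The prefactor of the transition depends on the tail amplitude and on the box sizes used, so these figures alone do not settle which regime applied there.

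**Leadership.** Every limit in Theorems 1 and 2 depends on the filter $\psi_i$ only through $d_i$ and $u_i$. Delaying any constituent by a fixed number of days changes neither quantity, for that constituent or for the basket. The limit law is therefore the same whether $DEM$ moves before the other currencies or after them.

**The base currency.** Return correlations are known to depend strongly on the base [20]. Equation (22) transfers this dependence to the exponents. Take returns $f+f_i$, with independent white noises of variances $\sigma^2$ and $\sigma_i^2$. The common term $f$ is the motion of the base against the whole bloc. With $\bar\sigma^2=\sum_i\beta_i^2\sigma_i^2$,

$$\rho_{i0}^2=\frac{(\sigma^2+\beta_i\sigma_i^2)^2}{(\sigma^2+\sigma_i^2)(\sigma^2+\bar\sigma^2)}.$$

For a freely floating base, $\sigma$ is large and

$$1-\rho_{i0}^2=\frac{(1-2\beta_i)\sigma_i^2+\bar\sigma^2}{\sigma^2}+O(\sigma^{-4}).$$

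At equal weights, the tightest clouds then belong to the currencies with the least noise of their own.

For a base tied to the bloc, $\sigma=0$ and $\sum_i\rho_{i0}^2=1$. The ten correlations then average only $0.1$. A model without any leader thus produces both patterns of Ref. [1]: a well-aligned core against floating bases, and little alignment against a base such as $DKK$.

## VI. Conclusions

We have derived the joint law behind the correlation diagrams of Ref. [1], for a class of signals that includes the fat tails reported there. In the Gaussian regime, with equal Hurst exponents, a diagram measures the squared correlation of returns. Below the box size (14), it measures the sharing of extreme shocks. The prominence of $DEM$ and $FRF$ is therefore evidence of closeness to the basket, and does not show that they moved first.

In practice, local exponents are better computed with sliding boxes. This lowers the Gaussian variance, removes the stable term, and restores consistency for $1<\kappa<2$.

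The theorems are asymptotic and assume a fixed number of box sizes. They do not cover volatility that reacts to past shocks, as in GARCH models, nor the cases $\kappa\le1$ and $\kappa=2$ with infinite variance. No exchange rate data were reanalyzed here.
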